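\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\bfk}{\mathbf{k}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\perf}{\operatorname{perf}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\HF}{\operatorname{HF}}
\newcommand{\CC}{\operatorname{CC}}
\newcommand{\Tot}{\operatorname{Tot}}
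\newcommand{\MCG}{\operatorname{MCG}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Twists along $1$-spherical objects]{Faithfulness of braid group actions by twists along $1$-spherical objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The twists along an ADE configuration of $d$-spherical objects are known to generate a faithful action of the Artin group for every $d \ne 1$. We settle the remaining case $d=1$ over an algebraically closed field of characteristic zero. The action is always faithful in type $A_2$ and in type $A_n$ for $n \ge 4$. In types $A_3$ and $D_n$, it is faithful if and only if no leaf is split-generated by its neighbor and a second leaf attached to that neighbor. In types $E_6$, $E_7$ and $E_8$, it is faithful if and only if the configuration is formal. We also show that a non-formal configuration on any other tree never gives a faithful action.
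\end{abstract}

\maketitle

\section{Introduction}

\subsection{Twists on an elliptic curve}

Let $p$ and $q$ be distinct points on an elliptic curve $C$, and consider the three sheaves
\begin{align} \label{eq:elliptic}
 \cO_p, \quad \cO_C, \quad \cO_q.
\end{align}
The Yoneda algebra of each of them is the cohomology of a circle. The total space of morphisms between consecutive sheaves is one-dimensional, and the first and the last are orthogonal. The twist functors along them therefore define an action of the braid group on four strands, whose generators we denote by $s_1,s_2,s_3$, on the derived category of $C$.

Seidel and Thomas \cite[Section 3d]{ST} observed that such an action on an elliptic curve has a kernel. The twist along $\cO_p$ is the tensor product with $\cO_C(p)$, so that $s_1s_3^{-1}$ acts by the tensor product with a line bundle of degree zero. Line bundles of degree zero and translations generate a commutative normal subgroup of the group of autoequivalences, whereas the normal closure of $s_1s_3^{-1}$ in the braid group is free of rank two.

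A special feature of \eqref{eq:elliptic} is that the third object is split-generated by the first two. In particular, the chain cannot be continued by a fourth object. We will see that this is the only source of relations in types $A$ and $D$, and that there is a different one in type $E$.

\subsection{Configurations of spherical objects}

Let $\cD$ be the homotopy category of a pretriangulated dg category over a field $\bfk$. An object $S$ is \emph{$d$-spherical} if $\Hom^*(S,S) \cong \bfk[x]/(x^2)$ with $\deg x = d$, and if for every object $X$ the spaces $\Hom^*(S,X)$ and $\Hom^*(X,S)$ are finite-dimensional and are perfectly paired by the coefficient of $x$ in the composition. The \emph{twist}
\begin{align}
 T_S(X) = \Cone \left( \hom(S,X) \otimes S \to X \right)
\end{align}
along such an object is an autoequivalence of $\cD$.

Let $\Gamma$ be a finite tree with at least two vertices. A \emph{$\Gamma$-configuration} is a collection $(S_v)$ of $d$-spherical objects indexed by the vertices, such that for $v \ne w$ the space $\Hom^*(S_v,S_w)$ is one-dimensional if $v$ and $w$ are adjacent, and zero otherwise. The \emph{Artin group} $B_\Gamma$ has generators $s_v$, with the relation $s_vs_ws_v=s_ws_vs_w$ for adjacent vertices and $s_vs_w=s_ws_v$ for the other pairs. By \cite{ST}, the assignment $s_v \mapsto T_{S_v}$ defines a homomorphism
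\begin{align}
 \rho \colon B_\Gamma \to \Aut \cD
\end{align}
to the group of isomorphism classes of autoequivalences.

The injectivity of $\rho$ was proved by Seidel and Thomas \cite{ST} in type $A$ for $d \ge 2$, using the work of Khovanov and Seidel \cite{KS}. Brav and Thomas \cite{BT} proved it in all ADE types for $d=2$, and Qiu and Woolf \cite{QW} did so for the Ginzburg algebras of Dynkin quivers with $d \ge 2$. The most general result in the ADE case is due to Nordskova and Volkov:

\begin{thm}[{\cite[Theorem 1]{NV}}] \label{th:NV}
If $\Gamma$ is an ADE Dynkin diagram and $d \ne 1$, then $\rho$ is injective for every $\Gamma$-configuration of $d$-spherical objects.
\end{thm}

The case $d=1$ is excluded because of \eqref{eq:elliptic}. To our knowledge, no criterion for the injectivity of $\rho$ has been given in this case, even in type $A$.

\subsection{New results}

From now on, $\bfk$ is algebraically closed of characteristic zero, and configurations consist of $1$-spherical objects unless otherwise stated.

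\begin{definition} \label{df:main}
Two $\Gamma$-configurations, possibly in different categories, are \emph{equivalent} if, after shifting their members, the full dg subcategories which they form are related by an $A_\infty$-quasi-isomorphism preserving the labels. A configuration is \emph{formal} if this subcategory is quasi-isomorphic to its cohomology. It is \emph{separated} if
\begin{align}
 S_w \notin \la S_u, S_v \ra
\end{align}
whenever $u$ and $w$ are distinct neighbors of $v$. Here $\la S_u,S_v \ra$ is the thick subcategory generated by $S_u$ and $S_v$.
\end{definition}

The last condition can fail only if both $u$ and $w$ are leaves (Corollary \ref{cr:separated}). Our main result complements Theorem \ref{th:NV}:

\begin{thm} \label{th:main}
Let $(S_v)$ be a $\Gamma$-configuration of $1$-spherical objects.
\begin{enumerate}[(i)]
 \item If $\Gamma = A_n$ with $n=2$ or $n \ge 4$, then $\rho$ is injective.
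 \item If $\Gamma = A_3$ or $\Gamma = D_n$ with $n \ge 4$, then $\rho$ is injective if and only if the configuration is separated.
 \item If $\Gamma = E_6$, $E_7$ or $E_8$, then $\rho$ is injective if and only if the configuration is formal.
\end{enumerate}
\end{thm}

No assumption is made on the ambient category $\cD$. One direction of (iii) extends to all the remaining trees:

\begin{thm} \label{th:trees}
If $\Gamma$ is a tree which is not of type $A$ or $D$, then $\rho$ has a non-trivial kernel for every non-formal $\Gamma$-configuration.
\end{thm}

For a formal configuration on a non-Dynkin tree, we show only that the elements of $B_\Gamma$ fixing every $S_v$ up to shift are the same as in dimension two (Proposition \ref{pr:formal}).

The relations in type $E$ can be identified up to the center. For a Dynkin diagram $\Gamma$, let $\Sigma_\Gamma$ be the surface obtained by plumbing annuli along $\Gamma$, and $L_v$ be their core circles. The Dehn twists $\tau_v$ along $L_v$ define the \emph{geometric homomorphism}
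\begin{align}
 \varphi \colon B_\Gamma \to \MCG(\Sigma_\Gamma, \partial \Sigma_\Gamma)
\end{align}
to the mapping class group. We write its image as $G_\Gamma$, and the center of a group $G$ as $Z(G)$.

\begin{thm} \label{th:group}
Let $\Gamma$ be an ADE Dynkin diagram with at least three vertices. For every separated non-formal $\Gamma$-configuration, the group $\rho(B_\Gamma)$ is a central extension of $G_\Gamma/Z(G_\Gamma)$.
\end{thm}

\subsection{The relation with results of Perron--Vannier and Wajnryb}

The injectivity problem for $\varphi$ was solved in the 1990s. We will use the following:

\begin{thm}[{\cite{PV,Waj}}] \label{th:PVW}
The homomorphism $\varphi$ is injective if $\Gamma$ is of type $A$ or $D$, and is not injective if $\Gamma = E_6$.
\end{thm}

The first assertion is due to Perron and Vannier, with type $A$ going back to Birman and Hilden \cite{BH}, and the second is due to Wajnryb. Labru\`ere \cite{Lab} had earlier found a kernel in affine type $D$, and Proposition \ref{pr:affine} below is a categorical counterpart of her result.

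These theorems concern curves on a surface. In order to apply them to an abstract configuration, we compare its $A_\infty$-structure with that of the circles $L_v$ in the Fukaya category of $\Sigma_\Gamma$. The method of recognizing a Fukaya category through moduli of $A_\infty$-structures is due to Lekili and Perutz \cite{LPe1,LPe2}; see also \cite{LU}. When $\Gamma$ is a star, Lekili and Polishchuk \cite{LPo} identified these moduli with moduli of pointed curves of genus one. A count of degrees shows that an $A_\infty$-structure on an arbitrary tree is determined by its restrictions to the stars, and separatedness forces the curves attached to the stars to be as reducible as possible. For a Dynkin diagram, this leaves only the formal configuration and the one on $\Sigma_\Gamma$.

\subsection{}

In Section \ref{sc:center}, we reduce the injectivity of $\rho$ to a question on the objects $S_v$. Section \ref{sc:stars} attaches curves of genus one to a configuration, and Section \ref{sc:gluing} recovers the configuration from them. Formal configurations are treated in Section \ref{sc:formal}, and configurations on surfaces in Section \ref{sc:surfaces}. Two families of relations are constructed in Section \ref{sc:relations}. The proofs of Theorems \ref{th:main}, \ref{th:trees} and \ref{th:group} are completed in Section \ref{sc:proofs}.

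A vertex is \emph{inner} if it is not a leaf. The \emph{star} $\Gamma_v$ of a vertex $v$ is the subtree formed by $v$ and its neighbors. We write $\gamma X$ for $\rho(\gamma)(X)$.

\section{Twists and the center of the Artin group}
\label{sc:center}

We use the following standard properties of twists \cite[Section 2]{ST}. The functor $T_S$ depends only on the isomorphism class of $S$ up to shift, and
\begin{align} \label{eq:conjugation}
 \rho(\gamma) \, T_S \, \rho(\gamma)^{-1} \cong T_{\gamma S}.
\end{align}
If $\Hom^*(S,X)=0$, then $T_S X \cong X$, and $T_S$ commutes with $T_X$ when $X$ is also spherical. Since $d=1$, one has $T_S S \cong S$.

For adjacent vertices $v$ and $w$, let $d_{vw}$ be the degree in which $\Hom^*(S_v,S_w)$ is concentrated, so that $d_{vw}+d_{wv}=1$. Both $s_wS_v$ and $s_v^{-1}S_w$ are shifts of the cone of a non-zero morphism $S_w \to S_v[d_{wv}]$, and a comparison of the shifts gives
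\begin{align} \label{eq:move}
 s_vs_wS_v \cong S_w[d_{vw}].
\end{align}

Consider the subgroup
\begin{align}
 N = \{ \gamma \in B_\Gamma \mid \gamma S_v \text{ is isomorphic to a shift of } S_v \text{ for every } v \}.
\end{align}
It can be computed in the triangulated subcategory generated by the $S_v$, so that it depends only on the equivalence class of the configuration. By definition and \eqref{eq:conjugation}, one has
\begin{align} \label{eq:N}
 \ker \rho \subset N, \qquad \rho(N) \subset Z(\rho(B_\Gamma)).
\end{align}
In particular, $N$ is normal. The definition of $N$ and the inclusions \eqref{eq:N} apply to $d$-spherical objects for any $d$.

For the rest of this section, assume that $\Gamma$ is a Dynkin diagram. Let $W$ be its Weyl group, with simple roots $\alpha_v$, simple reflections $r_v$, and longest element $w_0$. The lift of $g \in W$ to $B_\Gamma$ given by a reduced word is denoted by $\tilde g$, and we set $\Delta = \tilde w_0$. The center of $B_\Gamma$ is the infinite cyclic group generated by $\Delta$ or $\Delta^2$ \cite{BS,Del}.

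\begin{lemma} \label{lm:shift}
For any $\Gamma$-configuration and any vertex $v$, one has $\Delta^2 S_v \cong S_v[m]$ with $m>0$.
\end{lemma}

\begin{proof}
We use a factorization of the kind introduced in \cite{Deo}. Suppose that $g \in W$ satisfies $g\alpha_v=\alpha_{v'}$. We claim that there is a walk $v=v_0,v_1,\ldots,v_l=v'$ in $\Gamma$ such that
\begin{align}
 \tilde g S_v \cong S_{v'}[d_{v_0v_1}+\cdots+d_{v_{l-1}v_l}],
\end{align}
and that $l>0$ unless $g$ is a product of simple reflections at vertices which are not neighbors of $v$.

We argue by induction on the length of $g$. If $g \ne 1$, choose $u$ such that $g\alpha_u$ is negative; then $u \ne v$. If $u$ is not adjacent to $v$, then $g=g'r_u$ with $g'$ shorter than $g$. One has $g'\alpha_v=\alpha_{v'}$ and $s_uS_v \cong S_v$, so that the induction hypothesis applies. If $u$ is adjacent to $v$, write $g=g'h$, where $h$ lies in the subgroup generated by $r_u$ and $r_v$, and $g'$ is the shortest element of its coset. The roots $g'\alpha_u$ and $g'\alpha_v$ are positive. Hence $h\alpha_v$ is positive and $h\alpha_u$ is negative, which leaves $h=r_u$ and $h=r_vr_u$. In the first case, $g\alpha_v=g'\alpha_v+g'\alpha_u$ would not be simple. Therefore $\tilde g=\tilde g' s_vs_u$ and $g'\alpha_u=\alpha_{v'}$, and \eqref{eq:move} provides the first step of the walk, from $v$ to $u$. This proves the claim.

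The claim applies to $g=w_0r_v$, for which $\Delta S_v \cong \tilde g s_v S_v \cong \tilde gS_v$. The walk has positive length, since $w_0$ lies in no proper standard parabolic subgroup. Applying $\Delta$ twice, we obtain a closed walk of length $2m>0$. A closed walk in a tree traverses each edge equally often in both directions, so that the total shift is $m$.
\end{proof}

\begin{prop} \label{pr:criterion}
For a Dynkin diagram $\Gamma$, the homomorphism $\rho$ is injective if and only if $N \subset Z(B_\Gamma)$.
\end{prop}

\begin{proof}
If $\rho$ is injective, then $N$ is central by \eqref{eq:N}. Conversely, if $N$ is central, then every $\gamma \in \ker \rho$ is a power $\Delta^j$, and Lemma \ref{lm:shift} applied to $\gamma^2$ gives $S_v \cong S_v[jm]$. Since $\Hom^*(S_v,S_v)$ vanishes in negative degrees, this forces $j=0$.
\end{proof}

\section{Stars and curves of genus one}
\label{sc:stars}

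Color the vertices of a tree $\Gamma$ black and white in such a way that adjacent vertices have different colors. The \emph{zigzag algebra} $A_\Gamma$ has a basis consisting of orthogonal idempotents $e_v$, loops $x_v$ of degree one, and arrows $a_{vw}$ from $v$ to $w$ for all ordered pairs of adjacent vertices. The degree of $a_{vw}$ is zero if $v$ is black, and one if $v$ is white. One has
\begin{align}
 a_{wv}a_{vw}=x_v,
\end{align}
and all other products of arrows and loops vanish.

After shifting its members, the Yoneda algebra of any $\Gamma$-configuration is isomorphic to $A_\Gamma$. Indeed, the compositions $S_v \to S_w \to S_v$ are non-zero by the definition of a spherical object, and both the degrees and the structure constants can be normalized one edge at a time, since $\Gamma$ has no cycles. A configuration thus gives a minimal $A_\infty$-structure on $A_\Gamma$, which we take to be strictly unital and linear over the span of the idempotents. A \emph{gauge equivalence} is an $A_\infty$-isomorphism whose linear term is the identity.

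The group $\Gm$ acts on $A_\Gamma$ through the grading, and every graded automorphism fixing the idempotents is given by this action up to conjugation by a linear combination of the idempotents. Hence two configurations are equivalent if and only if their gauge equivalence classes lie in the same $\Gm$-orbit.

We say that a projective curve of arithmetic genus one is of
\begin{itemize}
 \item \emph{smooth type} if it is smooth,
 \item \emph{nodal type} if it is a cycle of $l \ge 1$ rational curves, and
 \item \emph{cuspidal type} if it is a union of $l \ge 1$ rational curves whose only singularity is an elliptic $l$-fold point.
\end{itemize}
For $l=1$, the last two are the nodal and the cuspidal cubic. These are the reduced connected Gorenstein curves of genus one without disconnecting nodes, and their dualizing sheaves are trivial \cite[Lemma 3.3]{Smy}.

\begin{thm}[{\cite[Theorems A and B]{LPo}}] \label{th:LP}
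Let $\Gamma$ be a star with a black center and $m \ge 1$ further vertices. Gauge equivalence classes of minimal $A_\infty$-structures on $A_\Gamma$ are in bijection with isomorphism classes of data $(C,p_1,\ldots,p_m,\omega)$, where $C$ is a curve of one of the above three types, the $p_i$ are distinct smooth points with at least one on each irreducible component, and $\omega$ is a non-zero section of the dualizing sheaf. The $A_\infty$-structure is the minimal model of the endomorphism algebra of
\begin{align}
 \cO_C \oplus \cO_{p_1} \oplus \cdots \oplus \cO_{p_m},
\end{align}
with $\cO_C$ placed at the center. It is trivial if and only if $C$ is of cuspidal type with $m$ components.
\end{thm}

The section $\omega$ serves to identify the Yoneda algebra with $A_\Gamma$, and the $\Gm$-action rescales it. By shifting the central object, one obtains the same statement for a star with a white center. For any $\Gamma$-configuration and any vertex $v$, the subconfiguration on $\Gamma_v$ therefore determines a curve $C_v$, with a marked point $p_u$ for each neighbor $u$ of $v$.

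\begin{lemma} \label{lm:component}
Let $u$ and $w$ be distinct neighbors of $v$. Then $S_w \in \la S_u,S_v \ra$ if and only if $p_u$ and $p_w$ lie on the same irreducible component of $C_v$.
\end{lemma}

\begin{proof}
Write $C=C_v$, $p=p_u$ and $q=p_w$. We have to decide when $\cO_q \in \la \cO_p,\cO_C \ra$.

If the component $C_1$ containing $q$ does not contain $p$, then $C_1 \cong \bP^1$. The functor $\Hom^*(-,\cO_{C_1}(-1))$ vanishes on $\cO_p$ and $\cO_C$, but not on $\cO_q$.

Suppose that $p$ and $q$ lie on the same component $C_0$. Let $Z \subset C_0$ be the union of the singular points of $C_0$ and the scheme-theoretic intersection of $C_0$ with the union of the other components. Since $C_0 \setminus \{p\}$ is affine, it has a non-zero regular function which is equal to $1$ on $Z$ and vanishes at $q$. Extending it by $1$ to the other components, we obtain a section of $\cO_C(jp)$ for some $j>0$, which vanishes at $q$ and only at finitely many smooth points. The line bundle $\cO_C(jp)$ belongs to $\la \cO_p,\cO_C \ra$, and hence so do the cokernel of the section and its direct summand $\cO_C/\mathfrak{m}_q^i$ with $i>0$. The cone of the multiplication by a local parameter on this summand is $\cO_q \oplus \cO_q[1]$.
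\end{proof}

\begin{cor} \label{cr:separated}
A configuration is separated if and only if, for every inner vertex $v$, each component of $C_v$ contains exactly one marked point. If $S_w \in \la S_u,S_v \ra$ for distinct neighbors $u$ and $w$ of $v$, then $u$ and $w$ are leaves. In particular, every configuration of type $E_6$, $E_7$, $E_8$, or $A_n$ with $n \ge 4$ is separated.
\end{cor}

\begin{proof}
Lemma \ref{lm:component} gives the first assertion, and shows that the condition $S_w \in \la S_u,S_v \ra$ is symmetric in $u$ and $w$. If $w$ has a neighbor $z \ne v$, then $\Hom^*(S_z,-)$ vanishes on $S_u$ and $S_v$, but not on $S_w$.
\end{proof}

An edge $e=\{v,w\}$ is a star with $m=1$, so that it determines an irreducible curve $C_e$. The curve does not depend on which end is taken as the center, since $s_vs_ws_v$ exchanges $S_v$ and $S_w$ up to shift by \eqref{eq:move}.

\begin{lemma} \label{lm:type}
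The curves $C_v$ and $C_e$ attached to a configuration all have the same type.
\end{lemma}

\begin{proof}
Since $\Gamma$ is connected, it suffices to compare $C=C_v$ with $C_e$ for an edge $e=\{v,w\}$. If $C$ is irreducible, then $C_e \cong C$. Otherwise, let $C_0 \cong \bP^1$ be the component containing $p_w$. The union of the other components is connected of arithmetic genus zero. It meets $C_0$ in a subscheme of length two, which is reduced for the nodal type and non-reduced for the cuspidal type. Collapsing this union gives a morphism $\pi \colon C \to C'$ to the nodal or the cuspidal cubic respectively, which is an isomorphism near $p_w$ and satisfies $\mathbf{R}\pi_*\cO_C \cong \cO_{C'}$. The pull-back $\perf C' \to \perf C$ is then fully faithful, and takes $(\cO_{C'},\cO_{\pi(p_w)})$ to $(\cO_C,\cO_{p_w})$. Hence $C_e \cong C'$.
\end{proof}

We call this common type the \emph{type} of the configuration. Both the type and the property of being separated are inherited by subconfigurations.

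\section{Gluing of $A_\infty$-structures}
\label{sc:gluing}

Let $\CC^j(A_\Gamma)_s$ be the space of normalized Hochschild cochains, relative to the span of the idempotents, which have internal degree $s$ and $j-s$ inputs. We call $j$ the \emph{total degree}. The spaces
\begin{align}
 \fg^i(\Gamma) = \prod_{s<0} \CC^{i+1}(A_\Gamma)_s
\end{align}
form a pronilpotent dg Lie algebra. Its Maurer--Cartan elements are the minimal $A_\infty$-structures on $A_\Gamma$, and the gauge equivalence classes are the orbits of $\exp \fg^0(\Gamma)$.

An \emph{elementary} cochain sends one composable sequence of arrows and loops to a basis element, and all other such sequences to zero. Its \emph{support} is the subtree visited by the sequence. For a subtree $\Gamma' \subset \Gamma$, the restriction $\fg(\Gamma) \to \fg(\Gamma')$ is a surjective homomorphism of dg Lie algebras, which retains exactly the elementary cochains supported in $\Gamma'$. The following bound is particular to dimension one.

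\begin{lemma} \label{lm:support}
The support of an elementary cochain of total degree $j$ has at most $j$ edges.
\end{lemma}

\begin{proof}
Set $\ell(e_v)=0$, $\ell(a_{vw})=1$ and $\ell(x_v)=2$, and let $c(v)$ be $0$ if $v$ is black and $1$ if $v$ is white. Every basis element $b$ from $v$ to $w$ satisfies
\begin{align}
 2\deg b-\ell(b)=c(v)-c(w).
\end{align}
Suppose that the cochain has $m$ inputs, $r$ of which are arrows, and has the output $b_0$. Then its internal degree $s$ satisfies $2s=\ell(b_0)-(2m-r)$, so that
\begin{align}
 2j=2m+2s=r+\ell(b_0).
\end{align}
The $r$ arrows, followed by the reverse of $b_0$ if $b_0$ is an arrow, form a closed walk of length at most $2j$. It traverses every edge of the support at least twice.
\end{proof}

The other ingredient is the vanishing
\begin{align} \label{eq:HH1}
 \HH^1(A_e)_s=0 \quad \text{for } s<0
\end{align}
for the zigzag algebra of a single edge $e$. It was proved in \cite{LPe1,LPe2}, and is also a special case of \cite[Corollary 3.2]{LU}; see Sections 1.2 and 3.4 of that paper.

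\begin{prop} \label{pr:gluing}
Let $\Gamma$ be a tree with at least three vertices. Two minimal $A_\infty$-structures $\mu$ and $\mu'$ on $A_\Gamma$ are gauge equivalent if their restrictions to $\Gamma_v$ are gauge equivalent for every inner vertex $v$.
\end{prop}

\begin{proof}
Let $\delta$ be the Hochschild differential, and set $\delta_\mu=\delta+[\mu,-]$. We first show that, for an edge $e \subset \Gamma_w$, every gauge automorphism of $\mu|_e$ extends to one of $\mu|_{\Gamma_w}$. Such an automorphism is $\exp \eta$ for some $\eta \in \fg^0(e)$ with $\delta_\mu \eta=0$. The operator $[\mu,-]$ lowers the internal degree, and $\fg(e)$ is complete, so that \eqref{eq:HH1} implies $H^0(\fg(e),\delta_\mu)=0$. Hence $\eta=\delta_\mu\theta$ for some $\theta \in \fg^{-1}(e)$. If $\tilde\theta \in \fg^{-1}(\Gamma_w)$ is any lift of $\theta$, then $\exp(\delta_\mu\tilde\theta)$ is the required extension.

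For each inner vertex $v$, choose $\xi_v \in \fg^0(\Gamma_v)$ such that $\exp \xi_v$ takes $\mu|_{\Gamma_v}$ to $\mu'|_{\Gamma_v}$. The inner vertices form a subtree, so that they can be ordered in such a way that each $w$ after the first is adjacent to exactly one earlier $v$. The restrictions of $\exp \xi_v$ and $\exp \xi_w$ to $e=\{v,w\}$ differ by an automorphism of $\mu|_e$. By composing $\exp \xi_w$ with an extension of this automorphism, we arrange successively that $\xi_v|_e=\xi_w|_e$ for all edges between inner vertices.

By Lemma \ref{lm:support}, every elementary cochain in $\fg^0(\Gamma)$ is supported on a vertex or an edge, and it now has the same coefficient in all the $\xi_v$ whose stars contain its support. Hence the $\xi_v$ are the restrictions of a single $\xi \in \fg^0(\Gamma)$. The elements $(\exp \xi) \cdot \mu$ and $\mu'$ of $\fg^1(\Gamma)$ agree on the star of every inner vertex. Since any subtree with at most two edges lies in such a star, they are equal by Lemma \ref{lm:support}.
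\end{proof}

\begin{cor} \label{cr:dichotomy}
Let $\Gamma$ be a tree with at least three vertices.
\begin{enumerate}[(i)]
 \item A separated $\Gamma$-configuration is either formal and of cuspidal type, or non-formal and of nodal type.
 \item If $\Gamma$ is a Dynkin diagram, then any two separated $\Gamma$-configurations of nodal type are equivalent.
\end{enumerate}
\end{cor}

\begin{proof}
(i) For an inner vertex $v$, the number of components of $C_v$ is the valency of $v$ by Corollary \ref{cr:separated}. This rules out the smooth type. For the cuspidal type, the $A_\infty$-structure is trivial on all stars by Theorem \ref{th:LP}, and hence trivial by Proposition \ref{pr:gluing}. For the nodal type, it is non-trivial already on an edge.

(ii) Let $\mu$ and $\mu'$ be the two $A_\infty$-structures. For $m=2$ or $3$, there is only one cycle of $m$ rational curves with one labeled point on each component, up to isomorphism. Hence the restrictions of $\mu$ and $\mu'$ to the star of any inner vertex lie in the same $\Gm$-orbit. Let $v_0$ be the trivalent vertex if there is one, and any inner vertex otherwise. After rescaling $\mu'$, we may assume that $\mu$ and $\mu'$ are gauge equivalent on $\Gamma_{v_0}$.

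Suppose that they are gauge equivalent on $\Gamma_v$, and let $w \ne v_0$ be an inner vertex adjacent to $v$. Then $w$ is bivalent, and the two classes on $\Gamma_w$ differ by some $t \in \Gm$. This $t$ stabilizes the class on the edge $\{v,w\}$. The automorphisms of the pointed nodal cubic act on $\omega$ by $\pm 1$, so that $t=\pm 1$. On the other hand, $C_w$ has an involution which fixes both marked points, exchanges the two nodes, and sends $\omega$ to $-\omega$. The two classes on $\Gamma_w$ are therefore equal. By induction, Proposition \ref{pr:gluing} applies.
\end{proof}

\section{Formal configurations}
\label{sc:formal}

For $d \ge 1$, let $A^{(d)}$ be the algebra $A=A_\Gamma$ with all degrees multiplied by $d$, considered as a dg algebra with zero differential. The right modules $P_v=e_vA$ form a $\Gamma$-configuration of $d$-spherical objects in $\perf A^{(d)}$. We write the corresponding subgroup $N \subset B_\Gamma$ as $N^{(d)}$. Every formal configuration of $1$-spherical objects is equivalent to the one in $\perf A^{(1)}$. We compare different values of $d$ by regrading, as in \cite[Section 4]{ST}.

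\begin{prop} \label{pr:formal}
The subgroup $N^{(d)}$ is independent of $d$. If $\Gamma$ is a Dynkin diagram, then $\rho$ is injective for every formal $\Gamma$-configuration.
\end{prop}

\begin{proof}
Let $\cK$ be the homotopy category of bounded complexes of finitely generated graded projective right $A$-modules. The group $B_\Gamma$ acts on $\cK$ by
\begin{align}
 s_vM=\Cone(Me_v \otimes P_v \to M)
\end{align}
as in \cite{KS,HK}. A complex $M$ defines a dg module $\Tot_d M$ over $A^{(d)}$, in which an element of cohomological degree $i$ and internal degree $j$ has degree $i+dj$. Since $\hom(P_v,\Tot_d M)=(\Tot_d M)e_v$, one has $\Tot_d(s_vM) \cong s_v \Tot_d M$, and hence $\Tot_d(\gamma M) \cong \gamma \Tot_d M$ for all $\gamma \in B_\Gamma$.

Represent $\gamma P_v \in \cK$ by a complex $M$ whose differential has entries in the radical of $A$. The derived tensor product of $\Tot_d M$ with $A/\rad A$ is $M \otimes_A (A/\rad A)$ with zero differential. It records how many times each $P_w$ occurs in $M$. Therefore $\Tot_d M$ is isomorphic to a shift of $P_v$ if and only if $M$ consists of a single shifted copy of $P_v$, and this condition does not involve $d$.

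If $\Gamma$ is a Dynkin diagram, then $N^{(1)}=N^{(2)}$ is central by Theorem \ref{th:NV} and \eqref{eq:N}. The last assertion follows from Proposition \ref{pr:criterion}.
\end{proof}

\section{Fukaya categories of plumbed surfaces}
\label{sc:surfaces}

Let $\Gamma$ be a Dynkin diagram with at least three vertices. We construct $\Sigma=\Sigma_\Gamma$ as a Liouville domain by starting from one annulus and attaching a $1$-handle for each further vertex, in such a way that the circles $L_v$ are exact. Since they form a basis of $H_1(\Sigma)$, there is a line field for which all of them admit gradings. We equip every curve with the non-trivial spin structure. The $L_v$ then form a $\Gamma$-configuration of $1$-spherical objects in the derived Fukaya category $\cF(\Sigma)$ of \cite{Sei}.

We need three standard facts on exact graded non-separating simple closed curves.
\begin{enumerate}[(a)]
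 \item One has $T_{L_v}(L) \cong \tau_v(L)$, where $\tau_v$ carries the grading which is trivial near $\partial \Sigma$ \cite[Corollary 17.17]{Sei}.
 \item Curves which are isotopic as graded curves define isomorphic objects. Indeed, an isotopy between exact non-separating curves can be made exact in the completion of $\Sigma$, by correcting it with a symplectic vector field of suitable flux.
 \item If $L$ and $L'$ are not isotopic, then $\dim \HF^*(L,L')$ is the geometric intersection number $I(L,L')$.
\end{enumerate}
The last fact is proved in \cite[Theorem 9.3 and Corollary 9.5]{dSRS} with coefficients in $\bZ/2\bZ$. As the Floer complex is defined over $\bZ$, this gives $\dim \HF^*(L,L') \le I(L,L')$ over $\bfk$. The opposite inequality holds because the complex splits according to homotopy classes of paths from $L$ to $L'$, and $I(L,L')$ of the summands have odd rank.

\begin{lemma} \label{lm:plumbing}
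The configuration $(L_v)$ is separated and of nodal type.
\end{lemma}

\begin{proof}
The Fukaya category of a Liouville subdomain is a full subcategory of that of the ambient domain by \cite[Lemma 7.5]{Sei}. Plumbing one more annulus to each leaf, we embed $(L_v)$ in a configuration on a tree in which no vertex of $\Gamma$ is a leaf. Hence $(L_v)$ is separated by Corollary \ref{cr:separated}. The first two annuli in the construction of $\Sigma$ form a punctured torus, whose two circles correspond to the nodal cubic by \cite{LPe2}.
\end{proof}

\begin{prop} \label{pr:surface}
For the configuration $(L_v)$, one has $N=\varphi^{-1}(Z(G_\Gamma))$. Moreover, $\ker \varphi \cap Z(B_\Gamma)$ is trivial.
\end{prop}

\begin{proof}
A mapping class commutes with $\tau_v$ if and only if it preserves the isotopy class of $L_v$ \cite[Section 3.3]{FM}. Hence $\varphi^{-1}(Z(G_\Gamma)) \subset N$ by (a) and (b).

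Conversely, let $\gamma \in N$, and suppose that $L=\varphi(\gamma)(L_v)$ is not isotopic to $L_v$. As an object, $L$ is a shift of $L_v$, so that $I(L,L_v)=2$ by (c). By \cite[Proposition 3.2]{FM}, one has
\begin{align}
 I(\tau_v(L),L)=I(L,L_v)^2=4.
\end{align}
In particular, $\tau_v(L)$ is not isotopic to $L$, and $\dim \HF^*(\tau_v(L),L)=4$. On the other hand, $\tau_v(L) \cong T_{L_v}(L) \cong L$ as objects, so that this dimension is $2$. This contradiction proves the first assertion.

If $\gamma \in \ker \varphi$, then the corresponding product of graded Dehn twists is isotopic to the identity relative to the boundary. Since its grading is trivial near the boundary, it is graded isotopic to the identity. Hence $\gamma L_v \cong L_v$ without a shift, and Lemma \ref{lm:shift} shows that $\gamma$ is not a non-zero power of $\Delta$.
\end{proof}

\section{Relations among twists}
\label{sc:relations}

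In this section, $\Gamma$ is an arbitrary tree. For a subtree $\Gamma' \subset \Gamma$, the natural homomorphism $B_{\Gamma'} \to B_\Gamma$ is injective \cite{vdL}. To show that $\rho$ has a kernel, it therefore suffices to find one for a subconfiguration.

\subsection{Two points on one component}

The relation in the example \eqref{eq:elliptic} persists on singular cubics.

\begin{prop} \label{pr:nonseparated}
If a $\Gamma$-configuration is not separated, then $\rho$ is not injective.
\end{prop}

\begin{proof}
We may assume that $\Gamma=A_3$. By Theorem \ref{th:LP} and Lemma \ref{lm:component}, the configuration is equivalent to $(S_1,S_2,S_3)=(\cO_p,\cO_C,\cO_q)$ on an irreducible curve $C$. By Proposition \ref{pr:criterion}, it suffices to find a non-central element of $N$, and we can do so in $\perf C$. Set
\begin{align}
 x=s_1s_3^{-1}, \qquad y=s_2xs_2^{-1}.
\end{align}
These elements freely generate the kernel of the homomorphism $B_{A_3} \to B_{A_2}$ which identifies $s_1$ with $s_3$ \cite{Gas,GL}. Their commutator is thus non-trivial. It has exponent sum zero, and hence is not central.

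Let $M$ be a line bundle of degree zero, and $r$ be a smooth point of $C$. Twists along skyscraper sheaves at smooth points preserve $\cO_r$, and $T_{\cO_p}$ acts on line bundles by the tensor product with $\cO_C(p)$. Hence
\begin{align}
 xM \cong M(p-q), \qquad x\cO_r \cong \cO_r.
\end{align}
One also has $s_2\cO_C(r) \cong \cO_r$, and $s_2M \cong M$ because either $M \cong \cO_C$ or $H^*(M)=0$. It follows that
\begin{align}
 yM \cong M(p-q), \qquad y\cO_r \cong \cO_{r'},
\end{align}
where $r'$ is the smooth point with $\cO_C(r') \cong \cO_C(r+p-q)$. Thus $x$ and $y$ induce commuting permutations of the set of isomorphism classes of all such $M$ and $\cO_r$. This set contains $\cO_p$, $\cO_C$ and $\cO_q$, so that $xyx^{-1}y^{-1} \in N$.
\end{proof}

\subsection{Cycles of four rational curves}

A tree of \emph{affine type $D$} consists of a path $v_1,\ldots,v_l$ with $l \ge 1$, two leaves $a,a'$ attached to $v_1$, and two further leaves $b,b'$ attached to $v_l$.

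\begin{prop} \label{pr:affine}
If $\Gamma$ is of affine type $D$, then $\rho$ is not injective for any separated $\Gamma$-configuration of nodal type.
\end{prop}

\begin{proof}
All isomorphisms of objects in this proof are up to shift. For any path $u_1,\ldots,u_j$ in $\Gamma$, induction using \eqref{eq:move} gives
\begin{align} \label{eq:path}
 s_{u_j} \cdots s_{u_2}S_{u_1} \cong s_{u_1}^{-1} \cdots s_{u_{j-1}}^{-1}S_{u_j}.
\end{align}
Set $g=s_{v_l} \cdots s_{v_2}$ and $S=gS_{v_1}$. We claim that $S$ and the four leaves form a separated configuration of nodal type on a star with center $S$. There is nothing to prove if $l=1$. For $l \ge 2$, set $g'=s_{v_1}^{-1} \cdots s_{v_{l-1}}^{-1}$ and $h=s_bs_{v_l} \cdots s_{v_3}$. By \eqref{eq:path}, one has $S \cong g'S_{v_l}$ and $g^{-1}S_b \cong hS_{v_2}$. Since twists preserve objects at non-adjacent vertices, we obtain
\begin{align}
 (S_a,S,S_{a'}) &\cong g\,(S_a,S_{v_1},S_{a'}), \\
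 (S_b,S,S_{b'}) &\cong g'\,(S_b,S_{v_l},S_{b'}), \\
 (S_a,S,S_b) &\cong gh\,(S_a,S_{v_1},S_{v_2}),
\end{align}
and similarly with $a'$ or $b'$ in the last line. Every $A_3$-subconfiguration of the star is thus equivalent to a subconfiguration of the original one, and the claim follows.

The curve $C$ attached to this star is a cycle of four rational curves with one marked point on each. Label the leaves as $1,2,3,4$ in the cyclic order of the components. The spherical objects
\begin{align}
 X=s_1s_3S, \qquad Y=s_2s_4S
\end{align}
correspond to $\cO_C(p_1+p_3)$ and $\cO_C(p_2+p_4)$, so that
\begin{align}
 \Hom^*(X,Y) \cong H^*(C,\cO_C(p_2+p_4-p_1-p_3)).
\end{align}
A section of this line bundle vanishes on the first and the third components, where the degree is $-1$. It then has two zeros on each of the other components, where the degree is $1$, and so it vanishes identically. Since the Euler characteristic is zero, one has $\Hom^*(X,Y)=0$. Hence $T_X$ and $T_Y$ commute.

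By \eqref{eq:conjugation}, these twists are the images under $\rho$ of the conjugates of $s_{v_1}$ by $s_1s_3g$ and by $s_2s_4g$. In the Coxeter group of $\Gamma$, the two conjugates map to the reflections along the roots
\begin{align}
 \beta=\alpha+\alpha_1+\alpha_3, \qquad \beta'=\alpha+\alpha_2+\alpha_4,
\end{align}
where $\alpha=\alpha_{v_1}+\cdots+\alpha_{v_l}$. One has $(\beta,\beta')=-2$, so that the first reflection sends $\beta'$ to $\beta'+2\beta \ne \pm\beta'$. The reflections do not commute, and the commutator of the two conjugates is a non-trivial element of $\ker \rho$.
\end{proof}

\section{Faithfulness in dimension one}
\label{sc:proofs}

It remains to put the pieces together.

\begin{proof}[Proof of Theorem \ref{th:group}]
By Corollary \ref{cr:dichotomy} and Lemma \ref{lm:plumbing}, a separated non-formal configuration is equivalent to $(L_v)$. Proposition \ref{pr:surface} then gives
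\begin{align} \label{eq:Nnonformal}
 N=\varphi^{-1}(Z(G_\Gamma)).
\end{align}
By \eqref{eq:N}, the group $\rho(B_\Gamma)$ is a central extension of $B_\Gamma/N \cong G_\Gamma/Z(G_\Gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $\Gamma=A_2$. The Euler form on the classes of the two objects is non-degenerate, and $B_\Gamma$ acts on their span through the standard homomorphism to $\mathrm{SL}_2(\bZ)$, whose kernel is generated by $\Delta^4$. Hence $\ker \rho$ consists of powers of $\Delta^4$, and is trivial by Lemma \ref{lm:shift}.

Now let $\Gamma$ have at least three vertices. If the configuration is not separated, then $\rho$ is not injective by Proposition \ref{pr:nonseparated}. By Corollary \ref{cr:separated}, this can happen only in types $A_3$ and $D_n$. If the configuration is formal, then $\rho$ is injective by Proposition \ref{pr:formal}.

We are left with a separated non-formal configuration, for which \eqref{eq:Nnonformal} holds. In types $A$ and $D$, the homomorphism $\varphi$ is injective by Theorem \ref{th:PVW}. Hence $N=Z(B_\Gamma)$, and $\rho$ is injective by Proposition \ref{pr:criterion}. In type $E_6$, Theorem \ref{th:PVW} provides a non-trivial element of $\ker \varphi \subset N$. It is not central by Proposition \ref{pr:surface}, so that $\rho$ is not injective. In types $E_7$ and $E_8$, the subconfiguration on $E_6$ is of nodal type, and hence non-formal, so that $\rho$ has a kernel on the subgroup $B_{E_6}$.
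\end{proof}

\begin{proof}[Proof of Theorem \ref{th:trees}]
By Proposition \ref{pr:nonseparated}, we may assume that the configuration is separated. It is then of nodal type by Corollary \ref{cr:dichotomy}, and so are its subconfigurations. If $\Gamma$ has a vertex of valency at least four, or two trivalent vertices, then it contains a subtree of affine type $D$, and Proposition \ref{pr:affine} applies. Otherwise $\Gamma$ has exactly one trivalent vertex, since it is not of type $A$. At most one of its three arms has length one, since it is not of type $D$. Hence $\Gamma$ contains $E_6$, and Theorem \ref{th:main}(iii) applies.
\end{proof}

\end{document}
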